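\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{Plane quartics over finite fields of characteristic two\\
and their Hasse--Witt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teor]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\kb}{\bar k}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathcal D}
\newcommand{\nn}{\mathcal N}
\newcommand{\mm}{\mathcal M}
\newcommand{\ga}{\gamma}
\newcommand{\si}{{}^{\sigma}\!}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\maketitle

\begin{abstract}
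Nart and Ritzenthaler classified the non-singular plane quartics over a finite
field $\F_q$ of characteristic two. For each Newton polygon they counted the
isomorphism classes and the rational points of the moduli space. We give a short
proof of these results, based on the fact that a ternary quartic modulo squares
is the same thing as its Hasse--Witt operator. One formula needs a correction:
when $q$ is a square, there are $2q(q-1)$ more classes of $2$-rank two than
stated in their preprint.
\end{abstract}

\section*{Introduction}

A curve of genus three is either hyperelliptic or a non-singular plane quartic.
Over finite fields of large characteristic, quartics can be listed by first
stratifying the moduli space $\mm_3$ by automorphism groups \cite{lrrs}. In
characteristic two the $2$-rank of the Jacobian is a better guide. St\"ohr and
Voloch \cite{sv} related it to the number of bitangents by means of the Cartier
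operator. Wall \cite{wa}, working with quartics modulo squares over an
algebraically closed field, found a normal form for each of the four ranks.

Let $k=\F_q$ with $q$ even. Nart and Ritzenthaler \cite{nr} descended each of
Wall's families to $k$. They obtained rational normal models with their
isomorphisms, and counted orbits family by family. To recognize the supersingular
quartics they used the irreducibility of the supersingular locus of abelian
threefolds in characteristic two \cite{ko}, together with the singular locus of
$\mm_3$.

We keep from \cite{nr} the parametrization of descent by conjugacy classes and
the use of Burnside's formula. Three changes remove most of the work.
\begin{enumerate}
\item The coefficients of the nine non-square monomials of a quartic form its
Hasse--Witt matrix. The Jordan form of this operator gives the models, their
isomorphisms and their descent, for all ranks at once (Section \ref{sec:1}).
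Wall's classification is recovered along the way.
\item An ordinary quartic is a labelling of the Fano plane by seven non-zero
scalars with sum $1$. All fixed points are then counted by one formula, and
exchanging two summations leaves five short terms (Section \ref{sec:2}). The
underlying permutation module was noticed by M\"uller and Ritzenthaler
\cite{mr}, who used it to compute invariants.
\item For a quartic of $2$-rank zero, a character sum shows that the zeta function
is that of a curve $Y^2+Y=P(x)$ with $\deg P=7$, or else comes from three
supersingular elliptic curves. This determines the Newton polygon with no appeal
to moduli spaces (Section \ref{sec:3}).
\end{enumerate}

The results are collected in Section \ref{sec:4}. Throughout, $[a]_n$ stands for
$a$ if $q\equiv1\pmod n$ and for $0$ otherwise. For plane quartics we find:
\begin{equation}\label{table}
\begin{array}{c|c|c}
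&k\text{-isomorphism classes}&\text{points of }\mm_3(k)\\ \hline
\text{ordinary}&q^6-q^5+q^4-3q^3+5q^2-6q+7&q^6-q^5+1\\
2\text{-rank two}&q^5-q^4+q^3-2q^2+2q-1+[2q^2-2q]_3&q^5-q^4\\
2\text{-rank one}&q^4-2q^2+q&q^4-q^3\\
\text{type }1/3&q^3-q^2&q^3-q^2\\
\text{supersingular}&2q^2-q+[4q-2]_3+[6]_9&q^2
\end{array}
\end{equation}
This agrees with \cite[Theorems 3.1 and 3.4]{nr}, except that the term
$[2q^2-2q]_3$ is missing there. Remark \ref{picard} exhibits the automorphisms
responsible for it. References to \cite{nr} are to the preprint of December 2003;
we have not compared the printed version.

\section{The Hasse--Witt operator}\label{sec:1}

Let $\sigma$ be the automorphism $a\mapsto a^q$ of $\kb$. For a quartic form
$F(x,y,z)$ we denote by $C_F$ the curve $F=0$. We let $\GL_3$ act on the right by
$$F^g=\det(g)^{-1}\,F\circ g,$$
so that a scalar matrix $\lambda$ multiplies $F$ by $\lambda$. A non-singular
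quartic is canonically embedded, so isomorphisms between such curves are
projective transformations. Hence, for non-singular forms $F,F'$ over $k$, the
$k$-isomorphisms $C_{F'}\to C_F$ correspond bijectively to the matrices
$g\in\GL_3(k)$ with $F^g=F'$.

\subsection{Quartics modulo squares}

A monomial of degree four in $x,y,z$ has either no odd exponent or two. Thus
there is a unique way to write
\begin{equation}\label{split}
\begin{gathered}
F=yz\,h_1+zx\,h_2+xy\,h_3+R,\\
R=ax^4+by^4+cz^4+dx^2y^2+ey^2z^2+fz^2x^2,
\end{gathered}
\end{equation}
with each $h_i$ a linear combination of $x^2,y^2,z^2$. The letter $R$ will always
denote a square with its coefficients named in this way. The map
$H=H_F=(h_1,h_2,h_3)$ from $\kb^3$ to itself is additive, and
$H(\lambda\bv)=\lambda^2H\bv$. We call it the \emph{operator} of $F$.

\begin{lem}\label{hw}
\begin{enumerate}
\item[(a)] $H_{F^g}=g^{-1}H_F\,g$.
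\item[(b)] $C_F$ is non-singular if and only if $F(\bv)\ne0$ for every non-zero
$\bv\in\kb^3$ such that $H\bv=\bv$ or $H\bv=0$.
\item[(c)] In that case, the $2$-rank of $C_F$ is the dimension of the image of
$H^3$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{split}), the gradient of $F$ at $\bv$ is the cross product
$\bv\times H\bv$. In other words $dF_{\bv}(\bw)=\det(\bv,H\bv,\bw)$, and this
identity determines $H$. Part (a) follows, since
$$d(F^g)_{\bv}(\bw)=\det(g)^{-1}\det(g\bv,Hg\bv,g\bw)=\det(\bv,g^{-1}Hg\bv,\bw).$$
The gradient vanishes at $\bv\ne0$ exactly when $H\bv=\lambda\bv$ for some
$\lambda$. If $\lambda\ne0$, then $H$ fixes $\bv/\lambda$. This gives (b).

The $2$-rank of a curve $C$ is the rank of a high power of Frobenius on
$\mathrm H^1(C,\mathcal O_C)$ \cite{se}. The usual isomorphism with
$\mathrm H^2(\mathbb P^2,\mathcal O(-4))$ turns Frobenius into
$\xi\mapsto F\xi^2$. Write $(x_1,x_2,x_3)=(x,y,z)$ and take the basis
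$\xi_j=1/(xyz\,x_j)$. The coefficient of $\xi_i$ in $F\xi_j^2$ is that of
$(xyz/x_i)\,x_j^2$ in $F$, which is that of $x_j^2$ in $h_i$. So Frobenius is $H$
in this basis, and (c) follows.
\end{proof}

\subsection{Rational normal models}

For $0\le r\le3$ consider the following form $F_r$, with operator $H_r$. These
are Wall's forms. In the last column $t\ne0$, and $s,v$ are arbitrary.
$$
\begin{array}{c|c|c|c}
r&F_r&H_r&\text{elements }\eta\text{ of }U_r\\ \hline
3&xyz(x+y+z)&(x^2,y^2,z^2)&(x,y,z)\\
2&xyz(y+z)&(0,y^2,z^2)&(tx,y,z)\\
1&x^2yz+xy^3&(x^2,0,y^2)&(x,\ ty,\ t^2z+sy)\\
0&x^3z+xy^3&(0,x^2,y^2)&(tx,\ t^2y+sx,\ t^4z+s^2y+vx)
\end{array}
$$
The operator $H_r$ is the sum of a bijective block, which squares $r$
coordinates, and a nilpotent Jordan block of size $3-r$. A matrix commuting with
$H_r$ preserves both blocks. On the first one its entries lie in $\F_2$. On the
second one it is determined by the image of a cyclic vector, which may be any
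cyclic vector; this gives the group $U_r$. So the centralizer of $H_r$ in
$\GL_3(\kb)$ is
$$\Gamma_r\times U_r(\kb),\qquad\text{where }\Gamma_r=\GL_r(\F_2).$$

We regard $\GL_r$ as acting on the bijective block alone, and use Lang's theorem
\cite{la}: if $\tau$ raises the entries of a matrix to the power $2^n$, $n\ge1$,
then $\phi\mapsto\phi^{-1}\,{}^\tau\!\phi$ maps $\GL_r(\kb)$ onto itself. In
particular, for each $\ga\in\Gamma_r$ we may choose $\phi_\ga\in\GL_r(\kb)$ with
$\ga=\phi_\ga\,\si\phi_\ga^{-1}$. Let $Z(\ga)$ be the centralizer of $\ga$ in
$\Gamma_r$, and put
$$
\dd_\ga=\{F=F_r+R\text{ non-singular over }\kb\ :\ \si F=F^\ga\},\qquad
G_\ga=Z(\ga)\times U_r(k).
$$
The group $G_\ga$ acts on $\dd_\ga$. The condition $\si F=F^\ga$ says that
$F^{\phi_\ga}$ is defined over $k$. Thus $F\mapsto F^{\phi_\ga}$ identifies
$\dd_\ga$ with the family $\nn_\ga$ of all non-singular forms over $k$ whose
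operator is $\phi_\ga^{-1}H_r\phi_\ga$.

\begin{teor}\label{class}
Let $\ga$ run over representatives of the conjugacy classes of $\Gamma_r$. The
maps $F\mapsto F^{\phi_\ga}$ induce a bijection from
$\coprod_\ga\dd_\ga/G_\ga$ to the set of $k$-isomorphism classes of non-singular
quartics of $2$-rank $r$. The $k$-automorphism group of the curve attached to
$F\in\dd_\ga$ is the stabilizer of $F$ in $G_\ga$, conjugated by $\phi_\ga$.
\end{teor}

\begin{proof}
Let $F$ be a non-singular form over $k$ of $2$-rank $r$, with operator $H$. As
$k$ is perfect, $k^3=\operatorname{im}H^3\oplus\ker H^3$. The first summand has
dimension $r$, and $H$ is bijective on it. Since $C_F$ meets every line, Lemma
\ref{hw}(b) gives $\dim\ker H\le1$. So the second summand is a single Jordan
block, with a $k$-basis $\bv,H\bv,\dots$\,. After a change of coordinates over
$k$, Lang's theorem with $n=1$ gives $H=\phi^{-1}H_r\phi$ for some
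$\phi\in\GL_r(\kb)$.

Both $H$ and $H_r$ are defined over $k$, so $\ga=\phi\,\si\phi^{-1}$ commutes
with $H_r$ and lies in $\Gamma_r$. Replacing $\phi$ by $\rho\phi$ with
$\rho\in\Gamma_r$, we may assume that $\ga$ is one of our representatives. Then
$\phi^{-1}\phi_\ga$ is defined over $k$ and carries $F$ into $\nn_\ga$.

Now let $F\in\dd_\ga$ and $F'\in\dd_{\ga'}$. The matrices carrying the model of
$F$ to that of $F'$ are the $\phi_\ga^{-1}g\,\phi_{\ga'}$ with $F^g=F'$. Such a
$g$ commutes with $H_r$, so $g=\rho\eta\in\Gamma_r\times U_r(\kb)$. The matrix
$\phi_\ga^{-1}g\,\phi_{\ga'}$ is defined over $k$ if and only if
$\ga\,\si g=g\ga'$, that is, $\ga\rho=\rho\ga'$ and $\si\eta=\eta$. For
representatives, this means $\ga=\ga'$ and $g\in G_\ga$.
\end{proof}

\subsubsection*{Equations}
The counts will use only the sets $\dd_\ga$, but the $6+3+1+1$ families
$\nn_\ga$ are easy to write down. The class of $\ga$ is that of $\sigma$ acting
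on the fixed vectors of $H$, which form the group $\phi_\ga^{-1}\F_2^r$. So it is
enough to exhibit one operator over $k$ for each class. In the following models
$R$ is any square over $k$ for which the condition of Lemma \ref{hw}(b) holds.
\begin{itemize}
\item For $r=0,1$, take $F_r+R$.
\item For $r=2$ and $\ga$ of order $n=1,2,3$, take $x\,p(y,z)+R$, where $p$ is a
fixed separable cubic form with splitting field $\F_{q^n}$. Indeed
$H=(0,\partial_zp,\partial_yp)$ is bijective on the plane $x=0$, and its three
non-zero fixed vectors lie over the three roots of $p$.
\item For $r=3$ and $\ga$ of order $1,2,3$, take $x^2yz+x\,p(y,z)+R$ with the
same cubics $p$. This adds the fixed vector $(1,0,0)$.
\item The other three classes of $\Gamma_3$ are those of the companion matrices
of $\pi=(X+1)^3$, $X^3+X+1$, $X^3+X^2+1$. Among the $q^3$ solutions of
$\pi(\sigma)\lambda=0$ in $\kb$, choose one outside $\F_{q^2}$. Its conjugates
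span an additive group $L\simeq\F_2[X]/(\pi)$, which is the set of roots of a
polynomial $X+\alpha X^2+\beta X^4+\delta X^8\in k[X]$. Take
$F_0+yz(\alpha x^2+\beta y^2+\delta z^2)+R$. The fixed vectors are the
$(\lambda,\lambda^2,\lambda^4)$ with $\lambda\in L$.
\end{itemize}

To compare with \cite{nr}, note that a line is a bitangent when $F$ restricts to
a square on it. By the formula for $dF$, this says that the corresponding plane
of $\kb^3$ is stable under $H$. There is one such plane for each hyperplane of
the group of fixed vectors, and one more, $\operatorname{im}H$, if $r<3$. So
there are $7,4,2,1$ bitangents, and the degree of their field of definition is
the order of $\ga$.

\subsection{Counting formulas}

Let $N_r$ be the number of $k$-isomorphism classes of quartics of $2$-rank $r$.
For commuting $\ga,\rho\in\Gamma_r$ put
$$
\nu(\ga,\rho)=\frac{1}{|U_r(k)|}\,
\bigl|\{(F,\eta)\in\dd_\ga\times U_r(k)\ :\ F^{\rho\eta}=F\}\bigr|.
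$$
By Burnside's formula, the number of classes in the family $\nn_\ga$ is
\begin{equation}\label{family}
|\dd_\ga/G_\ga|=\frac1{|Z(\ga)|}\sum_{\rho\in Z(\ga)}\nu(\ga,\rho).
\end{equation}
Hence $|\Gamma_r|N_r$ is the sum of $\nu$ over all commuting pairs. Summing over
$\ga$ first, we get
\begin{equation}\label{swap}
N_r=\sum_{[\rho]}\bar\nu(\rho),\qquad
\bar\nu(\rho)=\frac1{|Z(\rho)|}\sum_{\ga\in Z(\rho)}\nu(\ga,\rho),
\end{equation}
where $[\rho]$ runs over the conjugacy classes of $\Gamma_r$.

Let $M_r$ be the number of points of $\mm_3(k)$ given by quartics of $2$-rank
$r$. For any point of $\mm_3(k)$, the sum of $|\Aut_k(C)|^{-1}$ over the
$k$-isomorphism classes of its models $C$ equals $1$ \cite[5.1]{gv}. Therefore
\begin{equation}\label{mass}
M_r=\sum_{[\ga]}\frac{|\dd_\ga|}{|G_\ga|}
=\frac1{|\Gamma_r|}\sum_{\ga\in\Gamma_r}\frac{|\dd_\ga|}{|U_r(k)|}.
\end{equation}

\section{Ordinary curves}\label{sec:2}

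\subsection{Labellings of the Fano plane}

The non-zero fixed vectors of $H_3$ form the Fano plane
$\Pi=\F_2^3\setminus\{0\}$. A square $R$ is determined by its values at the six
points other than $(1,1,1)$, and these values are arbitrary. The sum of all seven
values is $0$, since each monomial of $R$ omits a variable. The form $F_3$ is $1$
at $(1,1,1)$ and $0$ on the rest of $\Pi$. By Lemma \ref{hw}(b), restricting $F$
to $\Pi$ gives an identification
$$
\dd_\ga=\Bigl\{u\colon\Pi\to\kb^*\ :\ u\circ\ga=u^q,\ \ \sum_{P\in\Pi}u(P)=1\Bigr\}.
$$
The group $G_\ga=Z(\ga)$ acts by permuting the points of $\Pi$. The
$k$-automorphisms of a curve are the elements of $Z(\ga)$ that preserve its
labelling $u$.

\begin{lem}\label{AB}
Let $\ga$ permute a finite set with cycle lengths $d_1,\dots,d_n$. The number of
functions $u$ from this set to $\kb^*$ with $u\circ\ga=u^q$ is
$A(\ga)=\prod_i(q^{d_i}-1)$. If $n\ge1$, the number of those whose values add up
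to $1$ is $B(\ga)=\bigl(A(\ga)-(-1)^n\bigr)/q$.
\end{lem}

\begin{proof}
On a cycle of length $d$ the function is given by one element of $\F_{q^d}$, and
its values add up to the trace of this element over $k$. This gives $A$. Now
allow zero values. As the trace is onto, the number of functions with sum $1$ that
vanish outside a given set $J$ of cycles is $q^{-1}\prod_{i\in J}q^{d_i}$ if
$J\ne\emptyset$, and $0$ if $J=\emptyset$. Inclusion--exclusion gives $B$.
\end{proof}

We shall write cycle types in place of permutations. For instance,
$B(1^3)=q^2-3q+3$ and $B(1\,2)=q^2-q-1$.

\subsection{Number of ordinary curves}

\begin{prop}\label{three}
$M_3=q^6-q^5+1$ and $N_3=q^6-q^5+q^4-3q^3+5q^2-6q+7$.
\end{prop}

\begin{proof}
A labelling fixed by $\rho$ is a function on the set of cycles of $\rho$, and
only the cycles of odd length contribute to its sum. By Lemma \ref{AB},
\begin{equation}\label{nu}
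\nu(\ga,\rho)=B(\ga\text{ on the odd cycles of }\rho)\cdot
A(\ga\text{ on the even cycles of }\rho).
\end{equation}
The first three columns below recall the six conjugacy classes of $\Gamma_3$.
$$
\begin{array}{c|c|c|c}
\text{order of }\rho&\text{size of the class}&\text{cycle type on }\Pi&\bar\nu(\rho)\\ \hline
1&1&1^7&q^6-q^5+1\\
2&21&1^3\,2^2&q(q-1)^3\\
3&56&1\,3^2&q^2-3q+3\\
4&42&1\,2\,4&(q-1)^2\\
7\ \text{(two classes)}&24&7&1
\end{array}
$$
Let us check the last column. If $\rho$ has order $3$, $4$ or $7$, then
$Z(\rho)=\langle\rho\rangle$ fixes every cycle of $\rho$. So (\ref{nu}) gives
$B(1^3)$, $B(1)A(1^2)$ and $B(1)$, respectively.

As an involution take $\rho(x,y,z)=(x+z,y,z)$. Its centralizer is the group of
upper unitriangular matrices $(\ga_{ij})$. Such a matrix exchanges two of the
three fixed points of $\rho$ exactly when $\ga_{12}=1$, and exchanges the two
$2$-cycles exactly when $\ga_{23}=1$. Hence
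$$
\bar\nu(\rho)=\frac{B(1^3)+B(1\,2)}2\cdot\frac{A(1^2)+A(2)}2=(q-1)^2\cdot q(q-1).
$$

For $\rho=1$, multiplying out gives
$$
A(1^7)+21A(1^3\,2^2)+56A(1\,3^2)+42A(1\,2\,4)+48A(7)=168\,(q-1)(q^6+1).
$$
Every $\ga$ has an odd number of cycles, so
$\bar\nu(1)=\bigl((q-1)(q^6+1)+1\bigr)/q=q^6-q^5+1$.

By (\ref{mass}) we have $M_3=\bar\nu(1)$, and by (\ref{swap}) the sum over the six
classes is $N_3$.
\end{proof}

The finer counts of \cite[\S1.3]{nr} are also contained in (\ref{nu}). By
(\ref{family}), the number of classes in $\nn_\ga$, for $\ga$ of order
$1,2,3,4,7$, is respectively
\begin{gather*}
\tfrac1{168}\bigl(B(1^7)+21B(1^3)A(1^2)+56B(1^3)+42A(1^2)+48\bigr),\\
\tfrac18\bigl(B(1^3\,2^2)+B(1^3)A(1^2)+2B(1^3)A(2)+2B(1\,2)A(1^2)+2A(1^2)\bigr),\\
\tfrac13\bigl(B(1\,3^2)+2B(1^3)\bigr),\quad
\tfrac14\bigl(B(1\,2\,4)+B(1\,2)A(2)+2A(1^2)\bigr),\quad
\tfrac17\bigl(B(7)+6\bigr).
\end{gather*}

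\section{Non-ordinary curves}\label{sec:3}

In this section $F=F_r+R$, and primes denote the coefficients of $F^\eta$.

\subsection{Curves of $2$-rank two}

Write $F=F_2+ax^4+x^2w(y,z)+u(y,z)$. We identify $u=by^4+ey^2z^2+cz^4$ and
$w=dy^2+fz^2$ with their restrictions to the three non-zero vectors of $\F_2^2$,
which are permuted by $\Gamma_2\simeq S_3$. Then $u$ is an arbitrary function, and
$w$ is an arbitrary function with sum $0$. The curve is non-singular when $a\ne0$
and $u$ has no zero. It lies in $\dd_\ga$ when moreover $a\in k$,
$u\circ\ga=u^q$ and $w\circ\ga=w^q$. As in Lemma \ref{AB}, we find
$|\dd_\ga|=(q-1)\,q^2A(\ga)$.

The group $U_2(k)$ has order $q-1$, and $\rho\eta$ sends $(a,u,w)$ to
$(t^3a,\,t^{-1}u\circ\rho,\,t\,w\circ\rho)$. So $\rho\eta$ fixes $F$ if and only if
\begin{equation}\label{aut2}
t^3=1,\qquad u\circ\rho=tu,\qquad w\circ\rho=t^{-1}w.
\end{equation}
Since $u\ne0$, this forces $t=1$ unless $\rho$ has order $3$.
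\begin{itemize}
\item If $\rho=1$, then $\nu(\ga,1)=q^2A(\ga)$. Its mean is
$q^2\bigl(A(1^3)+3A(1\,2)+2A(3)\bigr)/6=q^5-q^4$.
\item If $\rho$ has order $2$, then $\ga\in\langle\rho\rangle$, so the fixed forms
have coefficients in $k$. We choose $a$ and two values of $u$ in $k^*$, and one
value of $w$ in $k$. Thus $\nu(\ga,\rho)=q(q-1)^2$.
\item If $\rho$ has order $3$, then $\ga=\rho^i$. By (\ref{aut2}), $u$ and $w$ are
determined by their values $u_0\ne0$ and $w_0$ at one point, subject to
$u_0^q=t^iu_0$ and $w_0^q=t^{-i}w_0$. These equations have $q-1$ and $q$
solutions. The condition that $w$ has sum $0$ forces $w_0=0$ if $t=1$, and is
automatic if $t\ne1$. Thus $\nu(\ga,\rho)=q-1+[2q(q-1)]_3$.
\end{itemize}
By (\ref{swap}) and (\ref{mass}),
\begin{equation}\label{two}
M_2=q^5-q^4,\qquad N_2=M_2+q(q-1)^2+q-1+[2q(q-1)]_3.
\end{equation}
The same values of $\nu$, inserted in (\ref{family}), count the three families
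separately.

\begin{rem}\label{picard}
The solutions of (\ref{aut2}) with $t\ne1$ are overlooked in \cite[\S2.1]{nr}.
For example, let $\omega\in\F_4\setminus\F_2$ and
$$F=x^4+y^4+\omega z^4+xyz(y+z).$$
Here $a=1$ and $u$ takes the values $1,\omega,\omega^2$, so $C_F$ is non-singular
of $2$-rank two. It is the model $Q=(1,1,\omega^2,0,0,0)$ of the family
$\nn_1^{(4)}$ of \cite{nr}, which is listed there with trivial automorphism
group. However, $F(\omega x,z,y+z)=\omega F(x,y,z)$. Over $\F_4$ there are $831$
classes of $2$-rank two, rather than $807$. The number $M_2$ is not affected.
\end{rem}

\subsection{Curves of $2$-rank one}

Here $\Gamma_1$ is trivial, $|U_1(k)|=q(q-1)$, and non-singularity means
$ac\ne0$. So there are $(q-1)^2q^4$ forms. Since $a'=t^{-3}a$ and $c'=t^5c$, an
element $\eta$ that fixes $F$ has $t=1$. For $t=1$,
$$F^\eta=F+(s+fs^2)\,x^2y^2+(es^2+cs^4)\,y^4.$$
So each $s\ne0$ fixes exactly the $(q-1)^2q^2$ forms with $f=1/s$ and $e=cs^2$.
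The automorphism group has order $2$ if $ef^2=c$, and is trivial otherwise. We
obtain
\begin{equation}\label{one}
M_1=q^4-q^3,\qquad N_1=M_1+q(q-1)^2.
\end{equation}

\subsection{Curves of $2$-rank zero}\label{zero}

Here $\Gamma_0$ is trivial, $|U_0(k)|=q^2(q-1)$, and non-singularity means
$c\ne0$. We have $\det\eta=t^7$ and
$F_0\circ\eta=t^7F_0+t^5s\,x^2y^2+(t^3v+ts^3)\,x^4$. Substituting in $R$, we get
$$
c'=t^9c,\qquad e'=t^5e,\qquad f'=t^3f+ts^2e,\qquad b'=tb+t^{-3}s^4e+t^{-7}s^8c,
$$
and, when $s=0$,
$$
d'=t^{-1}d+t^{-3}v^2e,\qquad a'=t^{-3}a+t^{-7}(cv^4+t^2fv^2+t^3v).
$$
The vanishing of $e$ is invariant, even over $\kb$, so the two cases can be
counted separately.

\medskip\noindent{\bf Case $e\ne0$.}
If $\eta$ fixes $F$, then $c$ and $e$ give $t=1$, next $f$ gives $s=0$, and next
$d$ gives $v=0$. So $U_0(k)$ acts freely on these $(q-1)^2q^4$ forms. They give
$q^3-q^2$ classes, and as many points of $\mm_3(k)$.

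\medskip\noindent{\bf Case $e=0$.}
There are $(q-1)q^4$ forms, hence $q^2$ points of $\mm_3(k)$. Every orbit contains
a form with $b=0$, and $\eta$ preserves this condition exactly when $s=0$. So we
may count the orbits of the $q(q-1)$ pairs $(t,v)$ on the tuples $(a,c,d,f)$. A
pair with a fixed point has $t^9=1$. Given such a $t$ and one of the $q-1$ values
of $c$, the conditions for $(t,v)$ to fix $F$ are as follows.
$$
\begin{array}{c|c|c}
\text{order of }t&\text{conditions}&\text{number of }(a,d,f,v)\\ \hline
1&cv^4+fv^2+v=0&q^2(2q-1)\\
3&d=0,\quad cv^4+t^2fv^2+v=0&q(2q-1)\\
9&d=f=0,\quad (t^7+t^4)a=cv^4+t^3v&q
\end{array}
$$
The factor $2q-1$ arises because $f$ is arbitrary if $v=0$, and is determined if
$v\ne0$. Burnside's formula gives $2q^2-q+[4q-2]_3+[6]_9$ classes.

\subsection{The Newton polygon}

The Newton polygon of a curve of genus three is symmetric with integral vertices.
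Hence it is determined by the $2$-rank when this rank is positive. In rank zero,
either the slopes are $1/3$ and $2/3$ (\emph{type $1/3$}), or they all equal $1/2$
(\emph{supersingular}).

On a finite field $K$ of characteristic two, let $\psi(a)=(-1)^{\Tr a}$, where
$\Tr$ is the trace to $\F_2$. For a curve $C$ over $K$ put
$S_K(C)=|C(K)|-|K|-1$. This is minus the sum of the eigenvalues of Frobenius, and
its values over all finite extensions determine these eigenvalues. If $P$ is a
polynomial of odd degree, the smooth projective model $D_P$ of $Y^2+Y=P(x)$
satisfies $S_K(D_P)=\sum_{x\in K}\psi(P(x))$.

The next lemma is the genus three case of a theorem of Scholten and Zhu
\cite{sz}. We include a proof, by the standard expansion behind the divisibility
theorem of Ax and McEliece for Boolean functions \cite{ax,mc}.

\begin{lem}\label{seven}
If $P\in k[x]$ has degree $7$, then $D_P$ is not supersingular.
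\end{lem}

\begin{proof}
After passing to a suitable extension $K$ with $8^m$ elements and rescaling $x$,
we may assume that $P$ is monic. In coordinates over $\F_2$, the function
$\Tr P(x)$ is a sum of distinct square-free monomials $\mu$ of degree at most $3$
in $3m$ variables. The cubic monomials come from $x^7$ alone, since every smaller
exponent is a sum of at most two powers of $2$.

Expand $\psi(P(x))=\prod_\mu(1-2\mu)$ and sum over $\{0,1\}^{3m}$. A product of
$j$ monomials involves $l\le\min(3j,3m)$ variables, and contributes
$(-2)^j2^{3m-l}$. This is divisible by $2^{m+1}$ unless $j=m$ and $l=3m$, and in
that case all $j$ monomials are cubic. Hence
$$S_K(D_P)\equiv S_K(D_{x^7})\pmod{2^{m+1}}.$$
The sums of $\psi(x^7)$ over $\F_2,\F_4,\F_8$ are $0,0,-6$, so the Frobenius
polynomial of $D_{x^7}$ over $\F_2$ is $X^6-2X^3+8$. Thus
$S_K(D_{x^7})=-3(\alpha^m+\beta^m)$, where $\alpha,\beta$ are the roots of
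$X^2-2X+8$. They have $2$-adic valuations $1$ and $2$. So $S_K(D_P)$ has valuation
exactly $m$, whereas supersingularity would force a valuation of at least $3m/2$.
\end{proof}

\begin{prop}\label{ss}
A non-singular quartic $F=F_0+R$ over $k$ is supersingular if $e=0$, and of type
$1/3$ if $e\ne0$.
\end{prop}

\begin{proof}
Let $K$ be a finite extension of $k$. Since $\lambda\mapsto\lambda^4$ permutes
$K^*$, the sum of $\psi\circ F$ over the non-zero vectors of a line of $K^3$ is
$|K|-1$ if the line is a point of $C_F$, and $-1$ otherwise. Therefore
$$
\sum_{\bv\in K^3}\psi(F(\bv))=1+|K|\,|C_F(K)|-(|K|^2+|K|+1)=|K|\,S_K(C_F).
$$
As $\psi(\lambda^2)=\psi(\lambda)$, the terms of $F$ that contain $z$ can be
replaced by the single term $z\,(x^3+f^{1/2}x+c^{1/4}+e^{1/2}y)$. Summing over
$z$, we get
\begin{equation}\label{sum}
S_K(C_F)=\sum_{\substack{x,y\in K\\ e^{1/2}y=x^3+f^{1/2}x+c^{1/4}}}
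\psi(xy^3+ax^4+by^4+dx^2y^2).
\end{equation}

Suppose $e=0$. Since $c\ne0$, the cubic $x^3+f^{1/2}x+c^{1/4}$ has three distinct
non-zero roots $\xi$. Enlarging $k$, we may assume that they lie in $k$. Then
(\ref{sum}) reads $S_K(C_F)=\sum_\xi S_K(E_\xi)$ for all $K$, where
$$E_\xi\colon\quad Y^2+Y=\xi y^3+(b^{1/2}+d\xi^2)y^2+a\xi^4.$$
These elliptic curves are supersingular, and hence so is $C_F$.

Suppose $e\ne0$. Then $y$ is a cubic polynomial in $x$, and the argument of $\psi$
in (\ref{sum}) is a polynomial in $x$ of degree at most $12$. As $y^2$ contains
only even powers of $x$, the odd part of this polynomial is
$e^{-1/2}c^{1/4}xy^2$, of degree exactly $7$. The even part can be replaced by its
square root, of degree at most $6$. So there is a polynomial $P\in k[x]$ of degree
$7$ with $S_K(C_F)=S_K(D_P)$ for all $K$. By Lemma \ref{seven}, $C_F$ is not
supersingular.
\end{proof}

For $e=0$, a splitting of the Jacobian into three elliptic factors is obtained in
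\cite{nr2} from the quotients of the curve by involutions.

\section{Number of curves of genus three}\label{sec:4}

Proposition \ref{three} and formulas (\ref{two}) and (\ref{one}) give the first
three rows of table (\ref{table}). Paragraph \ref{zero} and Proposition \ref{ss}
give the last two. We have proved:

\begin{teor}\label{total}
For each Newton polygon, the number of $\F_q$-isomorphism classes of non-singular
plane quartics, and the number of $\F_q$-points of the corresponding stratum of
the non-hyperelliptic locus of $\mm_3$, are as in table {\rm(\ref{table})}. The
total number of classes is
$$q^6+q^4-q^3+2q^2-4q+6+[2q^2+2q-2]_3+[6]_9.$$
\end{teor}

To pass to all curves of genus three we quote, as \cite[\S3]{nr} does, the
enumeration of hyperelliptic curves by Nart and Sadornil
\cite[Tables 2 and 3]{ns}. Grouped by $2$-rank, it reads:
$$
\begin{array}{c|c|c}
2\text{-rank}&k\text{-isomorphism classes}&\text{points of }\mm_3(k)\\ \hline
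3&2q^5-2q^4+2q^3-4q^2+2q&q^5-q^4\\
2&2q^4-4q^3+3q^2-q&q^4-2q^3+q^2\\
1&4q^3-2q^2-2&2q^3-2q^2\\
0&2q^2+[12]_7&q^2
\end{array}
$$
The curves in the last row are the $D_P$ with $\deg P=7$, so they are of type
$1/3$ by Lemma \ref{seven}. Adding this table to (\ref{table}) row by row gives
both counts for every Newton polygon. In particular:

\begin{cor}
The smooth projective curves of genus three over $\F_q$ fall into
$$q^6+2q^5+q^4+q^3+q^2-3q+4+[2q^2+2q-2]_3+[6]_9+[12]_7$$
isomorphism classes. The $q^6+q^5+1$ points of $\mm_3(\F_q)$ are divided among the
Newton strata as follows:
$$
\begin{array}{c|c|c|c|c}
\text{ordinary}&2\text{-rank two}&2\text{-rank one}&\text{type }1/3&\text{supersingular}\\ \hline
q^6-q^4+1&q^5-2q^3+q^2&q^4+q^3-2q^2&q^3&q^2
\end{array}
$$
\end{cor}

\end{document}
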